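\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZE}{\widetilde{\mathcal Z}}
\newcommand{\gE}{\widetilde\gamma}
\newcommand{\IE}{\widetilde I}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sq}{\operatorname{square}}

\title{Sharp area bounds for neighborhood growth\\ on the Hamming plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neighborhood growth occupies a point of the plane once its pair of row and column
counts leaves a given Young diagram. Gravner, Sivakoff and Slivken proved that, for a
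diagram with $n$ cells, at least $n/4$ initial points are needed to occupy the whole
plane, and left open whether $1/4$ can be increased. We show that it cannot, and that
the minimum over all diagrams with $n$ cells is
$\frac n4+\frac{\pi^2n}{4(\log n-3\log\log n)^2}+O(n/\log^3n)$.
We also find the best constant in the corresponding bound on the large deviation rate,
for every value of the scaling exponents. For a uniformly random diagram, the smallest
spanning set has $(3/\pi^2+o(1))n$ points.
\end{abstract}

\section{Introduction}

Let $R_{a,b}=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. A \emph{zero-set} is a finite union
$\Z$ of such rectangles, that is, a Young diagram in $\bZ_+^2$. It defines the following
\emph{neighborhood growth}. Some set $A\subseteq\bZ_+^2$ is occupied at the start, and
occupied points remain so. At every step, an empty point becomes occupied if the numbers
of occupied points in its row and in its column form a pair outside $\Z$. The set $A$
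\emph{spans} if each point is occupied at some time, and $\gamma(\Z)$ denotes the least
size of a spanning set. Clearly $\gamma$ is monotone in $\Z$.

This class of models is due to Gravner, Sivakoff and Slivken \cite{GSS}. It contains line
percolation, for which $\gamma(R_{a,b})=ab$ \cite{BBLN}. It also contains bootstrap
percolation with threshold $\theta$, for which $\Z$ is a triangle and
$\gamma(\Z)=\lfloor(\theta+1)^2/4\rfloor\sim|\Z|/2$ \cite{GSS,BMT}. For general zero-sets,
Theorem~1.1 of \cite{GSS} states that
\begin{equation}\label{old}
\tfrac14|\Z|\le\gamma(\Z)\le|\Z|.
\end{equation}
Rectangles attain the upper bound, and the optimality of $1/4$ was left open there. Later
papers treat the spanning time \cite{GPS} and spanning in a prescribed number of steps
\cite{GKMR}. The second of these still quotes \eqref{old}. To our knowledge, the best
constant was known only to lie in $[1/4,1/2]$.

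Our main result settles this question and identifies the lower order terms. Put
\[
m(n)=\min\{\gamma(\Z):|\Z|=n\}.
\]

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{equation}\label{main-asy}
m(n)=\frac n4+\frac{\pi^2\,n}{4(\log n-3\log\log n)^2}+O\Big(\frac n{\log^3n}\Big).
\end{equation}
Moreover, every nonempty zero-set $\Z$ whose longest row has length $w$ satisfies
\begin{equation}\label{main-lb}
\gamma(\Z)\ge\frac{|\Z|}4\Big(1+\frac{\pi^2}{(6+\log w)^2}\Big)+\frac w{100}.
\end{equation}
\end{theorem}

The nearly extremal diagrams are close to a hyperbola over a long range of scales, and
they are spanned by sets in which each point is useful both to its row and to its column.
A short example that already gives the constant $1/4$ is in Section~\ref{sec-sharp}.

The inequality \eqref{main-lb} is one of a family. Call $u:[0,\infty)\to[0,\infty)$ a
\emph{gauge} if it is concave and continuous, $u(0)=0$, and its right derivative $u'$ takes
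values in $[0,1]$.

\begin{theorem}\label{gauge}
If the rows of $\Z$ have lengths $w_0\ge w_1\ge\cdots$, then for every gauge $u$
\[
\gamma(\Z)\ge\sum_j u(w_j)\big(1-u'(w_j)\big).
\]
\end{theorem}

The gauge $u(x)=x/2$ gives the lower bound in \eqref{old}. The gauges $u(x)=\min(x,a)$
give the line growth bound $\gamma(\Z)\ge\max\{ab:R_{a,b}\subseteq\Z\}$
\cite[Corollary~2.10]{GSS}.

We turn next to random initial sets. Occupy the points of $R_{N,M}$ independently with
probability $p\to0$, where $N,M\to\infty$, $\log N\sim-\alpha\log p$ and
$\log M\sim-\beta\log p$. By \cite{GSS}, the spanning probability is
$p^{I(\alpha,\beta,\Z)+o(1)}$ for a \emph{large deviation rate} $I$ with
$I(0,0,\Z)=\gamma(\Z)$. When rescaled zero-sets converge to a continuous Young diagram
$\ZE\subseteq\bR_+^2$, the rescaled $I$ and $\gamma$ converge to limits
$\IE(\alpha,\beta,\ZE)$ and $\gE(\ZE)$; see Section~\ref{sec-known}. The bounds of
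\cite{GSS} give $\IE\ge\frac14(1-\max(\alpha,\beta))\area(\ZE)$. The optimal constant,
which is larger everywhere in $[0,1)^2$ except at the origin, turns out to be
\[
\psi(\alpha,\beta)=
\begin{cases}
\dfrac{(1-\alpha)(1-\beta)}{2-\alpha-\beta}&\text{if }\alpha+\beta\ge1,\\[2ex]
\mu(1-\mu),\quad\mu=\max(\alpha,\beta,\tfrac12),&\text{if }\alpha+\beta\le1.
\end{cases}
\]

\begin{theorem}\label{rate}
For every $(\alpha,\beta)\in[0,1)^2$,
\[
\inf_{0<\area(\ZE)<\infty}\frac{\IE(\alpha,\beta,\ZE)}{\area(\ZE)}=\psi(\alpha,\beta).
\]
If $\alpha+\beta\ge1$, the infimum is attained whenever $\bR_+^2\setminus\ZE$ is convex.
\end{theorem}

The second open problem of \cite{GSS} asks for $\sup_\Z I/\gamma$. On the diagonal, the
first order behavior near the two endpoints follows from \cite[Theorem~1.6]{GSS}. We obtain
the value on the whole diagonal and on a quarter of the square.

\begin{cor}\label{ratio}
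Let $(\alpha,\beta)\in[0,1)^2$. If $\alpha=\beta$ or $\max(\alpha,\beta)\le1/2$, then
\[
\sup_{\Z\ne\emptyset}\frac{I(\alpha,\beta,\Z)}{\gamma(\Z)}=\min\{1,\,2(1-\alpha)\}.
\]
\end{cor}

Finally, the two halves of the proof of Theorem~\ref{main} match exactly for a class of
limit shapes. A \emph{profile} is a square integrable $C^1$ function
$\eta:\bR\to(0,\infty)$ with
\begin{equation}\label{profile}
|\eta'|<\eta,\qquad\int_\bR e^t(\eta-\eta')\,dt=\int_\bR e^{-t}(\eta+\eta')\,dt=\infty.
\end{equation}
Note that \eqref{profile} holds if $|\eta'|\le c\eta$ for some $c<1$. Let $\ZE_\eta$ be
the closed region between the axes and the curve
\begin{equation}\label{curve}
a(t)=\int_{-\infty}^te^s\eta(s)\,ds,\qquad b(t)=\int_t^\infty e^{-s}\eta(s)\,ds,
\qquad t\in\bR.
\end{equation}

\begin{theorem}\label{exact}
For every profile, $\gE(\ZE_\eta)\le\frac14\int\eta^2$. Equality holds if $\eta$ is
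log-concave.
\end{theorem}

This identifies the constants for $\gamma$ in the laws of large numbers of
\cite[Section~8]{GSS}.

\begin{cor}\label{random}
If $\Z_n$ is a uniformly random Young diagram with $n$ cells, then
$\gamma(\Z_n)/n\to3/\pi^2$ in probability. If instead $\Z_n$ is grown by adding $n$ cells,
each at a uniformly chosen available corner, then $\gamma(\Z_n)/n\to3/8$ in probability.
\end{cor}

Section~\ref{sec-prelim} lists the results we quote and proves three lemmas.
Theorems~\ref{gauge} and~\ref{main} are proved in Section~\ref{sec-small}, which does not
use the limit theory of \cite{GSS}. Section~\ref{sec-rate} deals with
Theorem~\ref{rate} and Corollary~\ref{ratio}, and Section~\ref{sec-random} with
Theorem~\ref{exact} and Corollary~\ref{random}. Section~\ref{sec-open} describes what
remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Large deviation rates and Euclidean limits}\label{sec-known}

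A \emph{Euclidean zero-set} is a downward closed set $\ZE\subseteq\bR_+^2$ that equals the
closure of $\ZE\cap(0,\infty)^2$. Write $\sq(A)=A+[0,1]^2$. Euclidean zero-sets
\emph{E-converge} if their areas converge to the area of the limit and their intersections
with each square $[0,R]^2$ converge in the Hausdorff metric. Let $\pi_x,\pi_y$ be the
coordinate projections and
\[
\rho(\alpha,\beta,A)=\max_{B\subseteq A}\big(|B|-\alpha|\pi_x(B)|-\beta|\pi_y(B)|\big).
\]
We use the following facts from \cite{GSS}, for $(\alpha,\beta)\in[0,1]^2$.
\begin{itemize}
\item[(F1)] $I(\alpha,\beta,\Z)$ is the minimum of $\rho(\alpha,\beta,A)$ over finite
spanning sets $A$ (Theorem~1.3).
\item[(F2)] If $n^{-1}\sq(\Z_n)$ E-converges to $\ZE$, then
$n^{-2}I(\alpha,\beta,\Z_n)\to\IE(\alpha,\beta,\ZE)$. In particular,
$n^{-2}\gamma(\Z_n)\to\gE(\ZE)=\IE(0,0,\ZE)$ (Theorem~1.4).
\item[(F3)] $I(\alpha,\beta,\Z)\le\min\{1,2(1-\min(\alpha,\beta))\}\,\gamma(\Z)$
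(Theorem~1.3 and Proposition~4.5).
\item[(F4)] For the two random diagrams of Corollary~\ref{random}, $\gamma(\Z_n)/n$
converges in probability to $\gE(\ZE_V)$ and $\gE(\ZE_R)$, respectively (Corollary~8.2).
Here $\ZE_V$ and $\ZE_R$ are the Vershik and Rost shapes
\[
\ZE_V=\{e^{-\pi x/\sqrt6}+e^{-\pi y/\sqrt6}\ge1\},\qquad
\ZE_R=\{\sqrt x+\sqrt y\le6^{1/4}\}.
\]
\end{itemize}
If $\area(\ZE)<\infty$, then Euclidean zero-sets contained in $\ZE$ E-converge to $\ZE$ as
soon as each interior point of $\ZE$ belongs to all but finitely many of them. Thus (F2)
applies to
\[
\ZE^{(n)}=\{(i,j)\in\bZ_+^2:(i+1,j+1)\in n\ZE\},
\]
and in particular $\gE$ is monotone in $\ZE$.

\subsection{Conditions for spanning}

For a finite $A\subseteq\bZ_+^2$ and an integer $k\ge0$, let
\[
r_j(k)=|\{i\ge k:(i,j)\in A\}|,\qquad c_i(k)=|\{j\ge k:(i,j)\in A\}|.
\]
Extend $r_j$ to $[0,\infty)$ by linear interpolation. Then $r_j$ is nonincreasing and
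$y+r_j(y)$ is nondecreasing in $y$.

\begin{lemma}\label{suff}
If $(i+r_j(i+1),\,j+c_i(j+1))\notin\Z$ for all $(i,j)\in\Z$, then $A$ spans.
\end{lemma}

\begin{proof}
The condition holds trivially for $(i,j)\notin\Z$ as well. Suppose that some point is never
occupied, and choose such a point $(i,j)$ with $i+j$ minimal. The $i$ points to its left
and the $j$ points below it are eventually occupied. Its counts are then at least
$i+r_j(i+1)$ and $j+c_i(j+1)$, so it becomes occupied, a contradiction.
\end{proof}

\begin{lemma}\label{nec}
Let $A$ be a finite spanning set, $k\ge0$ an integer, and $S$ a finite set of row indices.
\begin{itemize}
\item[(a)] $\big(k+\max_{j\notin S}r_j(k),\ |S|+\max_{i\ge k}c_i(0)\big)\notin\Z$.
\item[(b)] If $R_{a,b}\subseteq\Z$, $a\ge k$ and $b\ge|S|$, then
$\sum_{j\notin S}r_j(k)\ge(a-k)(b-|S|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $A$ the first $k$ columns and the rows in $S$. The new set spans and is not the whole
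plane, so some point joins it in the first step. The counts of that point are bounded by
the pair in (a), which proves (a). The new set also spans for $R_{a,b}$. After the added
lines are deleted, what is left of $A$ therefore spans for $R_{a-k,b-|S|}$. Now (b) follows
from the formula $\gamma(R_{a',b'})=a'b'$ of \cite{BBLN}; see also
\cite[Proposition~2.9]{GSS}.
\end{proof}

\subsection{Rounding}

The following is a standard type of matrix rounding; compare \cite{DFKO}.

\begin{lemma}\label{round}
For every finite matrix $M$ with entries in $[0,1]$ there is a $0$--$1$ matrix $M'$ of the
same size with the following properties. The total sum of $M'$ is at most that of $M$. On
each terminal interval of a row or column, the sum of $M'$ is at least the integer part of
the sum of $M$.
\end{lemma}

\begin{proof}
The terminal intervals of rows form a laminar family, as do those of columns. The incidence
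matrix of a union of two laminar families is totally unimodular
\cite[Theorem~41.11]{Schr}. Hence the matrices with entries in $[0,1]$ that obey the
required lower bounds form a polytope with integral vertices. It contains $M$, so we may
take a vertex of least total sum.
\end{proof}

\section{Smallest spanning sets}\label{sec-small}

\subsection{Proof of Theorem~\ref{gauge}}

The proof of \eqref{old} in \cite{GSS} retains only the row and column counts of a spanning
set, and \cite{GPS} expresses this information through infimal sums of Young diagrams.
Step~1 below is a refinement of that idea. The gain comes from combining it with the line
growth bound in Step~2.

\begin{proof}[Proof of Theorem~\ref{gauge}]
Let $A$ be a finite spanning set. Permute the columns so that $c_0(0)\ge c_1(0)\ge\cdots$,
and put $\kappa(y)=c_{\lfloor y\rfloor}(0)$. Let $v(x)=x-u(x)$. Its right derivative
$\theta=1-u'$ is nondecreasing and right-continuous, with values in $[0,1]$. Let $d\theta$
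be the measure that gives $[0,x]$ the mass $\theta(x)$. For $x\ge0$ define
\begin{gather*}
z(x)=|\{j:w_j\ge x,\ w_j>0\}|,\qquad S(x)=\{j:r_j(v(x))>u(x)\},\qquad\sigma(x)=|S(x)|,\\
F(x)=\sum_{j\notin S(x)}r_j(v(x)),\qquad N(x)=\sum_jr_j(v(x)).
\end{gather*}

\noindent\emph{Step 1. If $x$ is not an integer, then $z(x)\le\sigma(x)+\kappa(v(x))$.}

Let $k=\lfloor v(x)\rfloor$. For $j\notin S(x)$ we have
$k+r_j(k)\le v(x)+r_j(v(x))\le x$. By Lemma~\ref{nec}(a), the point
$(\lfloor x\rfloor,\sigma(x)+\kappa(v(x)))$ is not in $\Z$. Column $\lfloor x\rfloor$ of
$\Z$ has height $z(x)$, so the claim follows.

\smallskip
\noindent\emph{Step 2. For all $x$, $u(x)z(x)\le u(x)\sigma(x)+F(x)$.}

We may assume that $x>0$ and $z(x)\ge\sigma(x)$. As $R_{\lceil x\rceil,z(x)}\subseteq\Z$,
Lemma~\ref{nec}(b) applies with $S=S(x)$ to both $k=\lfloor v(x)\rfloor$ and
$k=\lceil v(x)\rceil$. Interpolation gives
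\[
F(x)\ge(\lceil x\rceil-v(x))(z(x)-\sigma(x))\ge u(x)(z(x)-\sigma(x)).
\]

\noindent\emph{Step 3. Integration.}

Let $d\nu=\theta(1-\theta)\,dx+u\,d\theta$. By the product rule,
$\nu([0,x])=u(x)\theta(x)$. We use Step~1 on the first part of $\nu$ and Step~2 on the
second:
\begin{equation}\label{g1}
\sum_ju(w_j)\theta(w_j)=\int z\,d\nu\le
\int\sigma\,d\nu+\int F\,d\theta+\int\kappa(v)\,\theta(1-\theta)\,dx.
\end{equation}
Since $r_j(v(x))$ is nonincreasing and $u$ is nondecreasing, the set
$U_j=\{x:j\in S(x)\}$ is an initial interval of $[0,\infty)$. For $x\in U_j$,
\[
\nu([0,x])=u(x)\theta(x)\le r_j(v(x))\theta(x)\le\int_{[0,x]}r_j(v)\,d\theta.
\]
Hence $\nu(U_j)\le\int_{U_j}r_j(v)\,d\theta$, and summation over $j$ gives
\begin{equation}\label{g2}
\int\sigma\,d\nu+\int F\,d\theta\le\int N\,d\theta.
\end{equation}
Finally, $N(x)=\int_{v(x)}^\infty\kappa(y)\,dy=N(\infty)+\int_x^\infty\kappa(v(y))\theta(y)\,dy$.
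By Fubini's theorem,
\[
\int N\,d\theta\le N(\infty)+\int\kappa(v)\theta^2\,dx.
\]
With \eqref{g2}, this bounds the right side of \eqref{g1} by
$N(\infty)+\int\kappa(v)\theta\,dx=N(0)=|A|$.
\end{proof}

\subsection{Spanning sets from profiles}\label{sec-profile}

Fix a profile $\eta$. Both $\eta^2$ and its derivative are integrable, so $\eta(t)\to0$ as
$|t|\to\infty$. With $a,b$ as in \eqref{curve}, let
\[
f=\tfrac12e^t\eta,\qquad g=\tfrac12e^{-t}\eta,\qquad a_*=a-f,\qquad b_*=b-g.
\]
Then
\begin{equation}\label{derivs}
\begin{aligned}
f'&=\tfrac12e^t(\eta+\eta'),&\qquad b_*'&=-\tfrac12e^{-t}(\eta+\eta'),\\
a_*'&=\tfrac12e^t(\eta-\eta'),&\qquad g'&=-\tfrac12e^{-t}(\eta-\eta').
\end{aligned}
\end{equation}
By \eqref{profile}, $a$ and $a_*$ are increasing bijections from $\bR$ to $(0,\infty)$,
while $b$ and $b_*$ are decreasing ones. The curve $(a,b)$ has slope $-e^{-2t}$, so it is
the graph of a convex function. The closed region above it is the intersection of the
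tangent half-planes:
\begin{equation}\label{Deta}
D_\eta=\Big\{(x,y):\ e^{-t}x+e^ty\ge e^{-t}a(t)+e^tb(t)=\int e^{-|t-s|}\eta(s)\,ds
\text{ for all }t\Big\}.
\end{equation}
Also, $\area(\ZE_\eta)=\int b\,da=\frac12\iint e^{-|t-s|}\eta(s)\eta(t)\,ds\,dt$. Therefore
\begin{equation}\label{areaeta}
0\le\int\eta^2-\area(\ZE_\eta)=\frac14\iint e^{-|r|}\big(\eta(t+r)-\eta(t)\big)^2\,dt\,dr
\le\int\eta'^2,
\end{equation}
because $\int(\eta(t+r)-\eta(t))^2dt\le r^2\int\eta'^2$ and $\int r^2e^{-|r|}dr=4$.

We first build a fractional spanning set.

\begin{lemma}\label{density}
There is a Borel function $\varphi:(0,\infty)^2\to[0,1]$ with
$\iint\varphi=\frac14\int\eta^2$ such that the tails
$Q(x,y)=\int_x^\infty\varphi(x',y)\,dx'$ and $P(x,y)=\int_y^\infty\varphi(x,y')\,dy'$
satisfy
\[
(x+Q(x,y),\ y+P(x,y))\in D_\eta\qquad\text{for all }x,y>0.
\]
\end{lemma}

\begin{proof}
Consider the map
\begin{equation}\label{coords}
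(t,\lambda)\mapsto(x,y)=\big(a(t)-\lambda e^t,\ b(t)-\lambda e^{-t}\big),
\qquad0<\lambda<\eta(t)/2.
\end{equation}
Fix $y>0$, and define $t_1<t_2$ by $b_*(t_1)=y=b(t_2)$. The pairs mapped to height $y$ are
those with $t_1<t<t_2$ and $\lambda=e^t(b(t)-y)$. Along them,
\begin{equation}\label{along}
\frac d{dt}(\lambda e^t)=-e^t(\eta-2\lambda),\qquad\frac{dx}{dt}=2e^t(\eta-\lambda)>0,
\end{equation}
and $x$ runs from $a_*(t_1)$ to $a(t_2)$. Thus \eqref{coords} is a continuous bijection
onto the open region $\Omega$ between the curves $(a_*,b_*)$ and $(a,b)$. Define
\[
\varphi=\frac{\eta(t)-2\lambda}{2(\eta(t)-\lambda)}\ \text{ on }\Omega,\qquad
\varphi=0\ \text{ elsewhere}.
\]
By \eqref{along}, $\varphi\,dx=-d(\lambda e^t)$ along rows. Hence $Q=\lambda e^t$ on
$\Omega$, and the row at height $b_*(t_1)$ has total mass $f(t_1)$. The same computation
along columns shows that $P=\lambda e^{-t}$ on $\Omega$, and that the column at $a_*(t_0)$
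has total mass $g(t_0)$. In particular,
\[
\iint\varphi=\int f\cdot(-b_*')\,dt=\frac14\int\eta(\eta+\eta')=\frac14\int\eta^2.
\]

If $(x,y)\in\Omega$, then $(x+Q,y+P)=(a(t),b(t))\in D_\eta$. If $(x,y)\in D_\eta$, there is
nothing to prove. Every other point has the form $(a_*(t_0),b_*(t_1))$ with $t_0\le t_1$,
and there $Q=f(t_1)$ and $P=g(t_0)$. For any $\tau$,
\[
e^{-\tau}(x+Q)+e^\tau(y+P)=\big[e^{-\tau}a_*+e^\tau g\big](t_0)
+\big[e^{-\tau}f+e^\tau b_*\big](t_1).
\]
By \eqref{derivs}, the two functions in brackets have derivatives
$(\eta\mp\eta')\sinh(t-\tau)$, so both are minimized at $t=\tau$. Their minima add up to
$e^{-\tau}a(\tau)+e^\tau b(\tau)$, and \eqref{Deta} completes the proof.
\end{proof}

\begin{prop}\label{construct}
The zero-set $\Z_\eta=\{(i,j)\in\bZ_+^2:(i+3,j+3)\notin D_\eta\}$ satisfies
\[
\gamma(\Z_\eta)\le\frac14\int\eta^2,\qquad
|\Z_\eta|\ge\area\big(\ZE_\eta\cap[3,\infty)^2\big).
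\]
\end{prop}

\begin{proof}
If $(x,y)\in[3,\infty)^2\setminus D_\eta$, then
$(\lfloor x\rfloor-3,\lfloor y\rfloor-3)\in\Z_\eta$. This gives the second inequality.

Let $M_{ij}$ be the integral of $\varphi$ over the unit square $(i,j)+[0,1]^2$. Choose a
finite box outside which the $M_{ij}$ sum to less than $1$. Apply Lemma~\ref{round} within
the box, and let $A$ be the set of positions of the ones. Then $|A|\le\frac14\int\eta^2$.

Fix $(i,j)\in\bZ_+^2$. Since $D_\eta$ is closed and convex, the mean of $(x+Q,y+P)$ over
$(i,j)+[0,1]^2$ lies in $D_\eta$. As $\varphi\le1$, the function $x+Q(x,y)$ is
nondecreasing in $x$. The first coordinate of the mean is therefore at most
\[
i+1+\int_j^{j+1}Q(i+1,y)\,dy=i+1+\sum_{i'>i}M_{i'j}\le i+3+r_j(i+1).
\]
Likewise, the second is at most $j+3+c_i(j+1)$. The set $D_\eta$ is upward closed, so
$(i+r_j(i+1),j+c_i(j+1))\notin\Z_\eta$. By Lemma~\ref{suff}, $A$ spans.
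\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{construct} and \eqref{areaeta}, a good profile has a small Rayleigh
quotient $\int\eta'^2/\int\eta^2$. This suggests an arch of a cosine, and explains the
constant $\pi^2$. The matching gauge solves $u(1-u')=\text{const}\cdot x$.

\begin{proof}[Proof of \eqref{main-lb}]
Let $\omega=\pi/(6+\log w)$ and $\delta=(1+\omega^2)/4$. As $\omega\le\pi/6$, we have
$\delta\le\frac13-\frac1{100}$. Put
\[
\tau_0=\frac{\arctan\omega}\omega,\qquad\tau_1=\frac{\pi-\arctan3\omega}\omega,\qquad
X(\tau)=e^{\tau-\tau_0}\frac{\sin\omega\tau}{\sin\omega\tau_0}.
\]
Then $X''=2X'-4\delta X$. On $[\tau_0,\tau_1]$, the ratio
$X'/(2X)=(1+\omega\cot\omega\tau)/2$ decreases from $1$ to $1/3$. In particular, $X$
increases from $X(\tau_0)=1$. Since $\sin\omega\tau_1\ge\sin\omega\tau_0$,
\[
\log X(\tau_1)\ge\tau_1-\tau_0\ge\pi/\omega-4>\log w.
\]
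We may thus define a continuous function $u$ by
\[
u(x)=x\ \text{ on }[0,1],\qquad u(X(\tau))=\tfrac12X'(\tau)\ \text{ on }[1,w],\qquad
u(x)=u(w)\ \text{ on }[w,\infty).
\]
On $[1,w)$ we have $u'=X''/(2X')=1-\delta x/u$, and $x/u$ is increasing with values in
$[1,3]$. So $u'$ is decreasing there, with values in $(0,1)$, and $u$ is a gauge. It
satisfies $u(x)(1-u'(x))=\delta x$ for $1\le x<w$, and
\[
u(w)(1-u'(w))=u(w)\ge w/3\ge\delta w+w/100.
\]
Theorem~\ref{gauge} now gives $\gamma(\Z)\ge\delta|\Z|+w/100$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main-asy}]
Let $|\Z|=n$ be large, and put $W=n/\log^3n$ and $\ell=6+\log W$. If $w\le W$, then
\eqref{main-lb} gives $\gamma(\Z)\ge n/4+\pi^2n/(4\ell^2)$. Suppose that $w=\lambda W$ with
$\lambda>1$. By convexity, $(\ell+\log\lambda)^{-2}\ge\ell^{-2}-2\ell^{-3}\log\lambda$.
Also $n\ell^{-3}\le2W$. Hence
\[
\gamma(\Z)\ge\frac n4+\frac{\pi^2n}{4\ell^2}+W\Big(\frac\lambda{100}-\pi^2\log\lambda\Big),
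\]
and the last bracket is bounded below by an absolute constant. It remains to note that
$\ell^{-2}=(\log n-3\log\log n)^{-2}+O(\log^{-3}n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{main-asy}]
For $\omega\in(0,1]$, let $T=(\pi/2-\arctan2\omega)/\omega$, so that
$\omega\tan\omega T=1/2$. Define
\[
\eta(t)=\begin{cases}
e^T\cos(\omega t)/\cos(\omega T)&|t|\le T,\\
e^Te^{-(|t|-T)/2}&|t|\ge T.
\end{cases}
\]
This function is $C^1$ and $|\eta'|\le\eta/2$, so it is a profile. With
$E=\int\eta^2$, direct integration gives
\[
E=e^{2T}\Big(\frac{T+\frac{\sin2\omega T}{2\omega}}{\cos^2\omega T}+2\Big),\qquad
\int\eta'^2=e^{2T}\Big(\omega^2\,\frac{T-\frac{\sin2\omega T}{2\omega}}{\cos^2\omega T}
+\frac12\Big)\le\omega^2E+e^{2T}.
\]
As $\omega\to0$, we have $2T=\pi/\omega+O(1)$ and $\cos\omega T\sim2\omega$. Therefore $E$
is of order $\omega^{-3}e^{2T}$.

From $|\eta'|\le\eta/2$ we get $a\le2e^t\eta$ and $b\le2e^{-t}\eta$. The part of
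$\ZE_\eta$ below height $3$ thus has area at most
\[
3a(T)+\int_T^\infty b\,da\le6e^{2T}+2\int_T^\infty\eta^2=8e^{2T}.
\]
By symmetry, the same bound holds for the part with $x<3$. Proposition~\ref{construct} and
\eqref{areaeta} yield
\[
\gamma(\Z_\eta)\le E/4,\qquad|\Z_\eta|\ge n(\omega):=(1-\omega^2)E-17e^{2T}.
\]
The function $n(\omega)$ is continuous on $(0,1]$ and tends to infinity as $\omega\to0$.
So each large integer $n$ equals $n(\omega)$ for some $\omega$, and $\omega\to0$ as
$n\to\infty$. Taking a subdiagram of $\Z_\eta$ with exactly $n$ cells, we get
\[
m(n)\le\frac E4=\frac n4\big(1+\omega^2+O(\omega^3)\big).
\]
Finally, $\log n=\pi/\omega+3\log(1/\omega)+O(1)$. Hence
$\pi/\omega=\log n-3\log\log n+O(1)$, which completes the proof.
\end{proof}

\section{Bounds on the large deviation rate}\label{sec-rate}

In this section we prove Theorem~\ref{rate} and Corollary~\ref{ratio}. Reflection of the
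zero-set exchanges $\alpha$ and $\beta$, so we assume that $0\le\beta\le\alpha<1$.

\subsection{The lower bound}

As in \cite{GSS}, we work with the points that lie on long lines. Let
$\Z^{\swarrow k}=\{(i,j)\in\bZ_+^2:(i+k,j+k)\in\Z\}$. The first lemma is a discrete
relative of the reversed Brunn--Minkowski inequality for coconvex sets \cite{KT,Sch}.

\begin{lemma}\label{BM}
Let $A$ be a finite spanning set for $\Z$ and $k\ge1$ an integer. Call a line \emph{heavy}
if it has more than $k$ points of $A$. Suppose that $X$ points of $A$ lie on heavy rows and
$Y$ on heavy columns. Then, for $0<s<1$,
\[
|\Z^{\swarrow k}|\le\frac Xs+\frac Y{1-s}.
\]
\end{lemma}

\begin{proof}
Order the columns and define $\kappa$ as in the proof of Theorem~\ref{gauge}. For $x>0$,
apply Lemma~\ref{nec}(a) to the first $\lfloor(1-s)x\rfloor$ columns and to
$S=\{j:r_j(0)>k+sx\}$. It gives $(\lfloor x\rfloor+k,\ |S|+\kappa((1-s)x))\notin\Z$. So
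column $\lfloor x\rfloor$ of $\Z^{\swarrow k}$ has height at most
$|S|+(\kappa((1-s)x)-k)_+$. Integrating over $x$,
\[
|\Z^{\swarrow k}|\le\frac1s\sum_j(r_j(0)-k)_++\frac1{1-s}\sum_i(c_i(0)-k)_+
\le\frac Xs+\frac Y{1-s}.\qedhere
\]
\end{proof}

\begin{prop}\label{rate-lb}
If $\area(\ZE)<\infty$, then $\IE(\alpha,\beta,\ZE)\ge\psi(\alpha,\beta)\area(\ZE)$.
\end{prop}

\begin{proof}
Let $(a,b)=(1-\alpha,1-\beta)$ if $\alpha+\beta\ge1$, and $(a,b)=(1-\mu,\mu)$ otherwise. In
both cases
\[
0<a\le1-\alpha,\qquad0<b\le1-\beta,\qquad a+b\le1,\qquad\frac{ab}{a+b}=\psi(\alpha,\beta).
\]
Take $k$ so large that $a_k=a-2/k$ and $b_k=b-2/k$ are positive. In the setting of
Lemma~\ref{BM}, let $B$ be the set of points of $A$ on at least one heavy line. Say that
$n_1$ of them are on a heavy row only, $n_2$ on a heavy column only, and $n_3$ on both.
There are at most $|B|/k$ heavy columns, so $|\pi_x(B)|\le n_1+|B|/k$. Similarly,
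$|\pi_y(B)|\le n_2+|B|/k$. Since $X=n_1+n_3$, $Y=n_2+n_3$ and $|B|\le X+Y$,
\begin{align*}
\rho(\alpha,\beta,A)&\ge(1-\alpha)n_1+(1-\beta)n_2+n_3-2|B|/k\\
&\ge a_kX+b_kY\ \ge\ \frac{a_kb_k}{a_k+b_k}\,|\Z^{\swarrow k}|.
\end{align*}
The last step is Lemma~\ref{BM} with $s=b_k/(a_k+b_k)$. By (F1), the same lower bound holds
for $I(\alpha,\beta,\Z)$. Take $\Z=\ZE^{(n)}$, divide by $n^2$, and let $n\to\infty$ using
(F2). Then let $k\to\infty$.
\end{proof}

\subsection{Sharpness}\label{sec-sharp}

Call a point of $A$ a \emph{row point} if we have placed it alone in its column, and a
\emph{column point} if we have placed it alone in its row. If $A$ is the disjoint union of
a set $A_h$ of row points, a set $A_v$ of column points, and a set $A_0$, then
\begin{equation}\label{cost}
\rho(\alpha,\beta,A)\le|A_0|+(1-\alpha)|A_h|+(1-\beta)|A_v|.
\end{equation}
Indeed, $|\pi_x(B)|\ge|B\cap A_h|$ and $|\pi_y(B)|\ge|B\cap A_v|$ for $B\subseteq A$.

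In both constructions below, row points are placed far to the right and column points far
up, and $A$ is disjoint from $\Z$. Write $r_j=r_j(0)$ and $c_i=c_i(0)$. By
Lemma~\ref{suff}, such a set $A$ spans if
\begin{equation}\label{easy}
(i+r_j,\,j+c_i)\notin\Z\quad\text{for all }(i,j)\in\Z.
\end{equation}
The first construction is an instance of the infimal sum criterion of \cite{GPS}.

\begin{lemma}\label{convex}
If $\area(\ZE)<\infty$ and $D=\bR_+^2\setminus\ZE$ is convex, then
\[
\IE(\alpha,\beta,\ZE)\le\frac{(1-\alpha)(1-\beta)}{2-\alpha-\beta}\area(\ZE).
\]
\end{lemma}

\begin{proof}
Let $\Z=\ZE^{(n)}$ and $s=(1-\beta)/(2-\alpha-\beta)$. In each row $j$ that meets $\Z$,
place $r_j$ row points, where $r_j$ is the least integer with $(r_j,j+1)\in snD$. In each
column $i$ that meets $\Z$, place $c_i$ column points, where $c_i$ is the least integer with
$(i+1,c_i)\in(1-s)nD$. By convexity, $(i+r_j+1,j+c_i+1)\in nD$, which is \eqref{easy}.

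Only $o(n^2)$ lines meet $\Z$, because the part of $\ZE$ within distance $1/n$ of the axes
has area $o(1)$. Hence $\sum r_j\le s^2n^2\area(\ZE)+o(n^2)$ and
$\sum c_i\le(1-s)^2n^2\area(\ZE)+o(n^2)$. Now use \eqref{cost}, (F1) and (F2).
\end{proof}

\begin{lemma}\label{hyperbola}
For an integer $L\ge2$, let $\widetilde H_L=\{(x,y)\in[0,L]^2:xy\le1\}$, whose area is
$\Lambda=1+2\log L$. With $\mu=\max(\alpha,1/2)$,
\[
\IE(\alpha,\beta,\widetilde H_L)\le\mu(1-\mu)\Lambda+4.
\]
In particular, $\gE(\widetilde H_L)\le\Lambda/4+4$.
\end{lemma}

\begin{proof}
Write $x=i+1$ and $y=j+1$. Then $\Z=\widetilde H_L^{(n)}$ consists of the points with
$x,y\le Ln$ and $xy\le n^2$. Let $A_0$ consist of the points with $x,y\le Ln$ and
\[
n^2<xy\le(1+(1-\mu)^2)n^2.
\]
For $1\le c\le L^2$, the set $\{xy\le c\}\cap[0,L]^2$ has area
$c(1+\log(L^2/c))\le c\Lambda$. Thus $|A_0|\le(1-\mu)^2\Lambda n^2+o(n^2)$.

A row with $2n/L\le y\le Ln$ has at least $(1-\mu)^2n^2/y-1$ points of $A_0$. Add
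$\lceil(2\mu-1)n^2/y\rceil+2$ row points to it, so that $r_j>\mu^2n^2/y$. Add two column
points to each column with $2n/L\le x\le Ln$, so that $c_i>(1-\mu)^2n^2/x$. Finally, add
$Ln$ row points to each row with $y<2n/L$, and $Ln$ column points to each column with
$x<2n/L$. This last step uses at most $4n^2$ points.

If $(i,j)\in\Z$ is on a line of the last step, then \eqref{easy} is clear. Otherwise, by the
Cauchy--Schwarz inequality,
\[
(x+r_j)(y+c_i)>\Big(x+\frac{\mu^2n^2}y\Big)\Big(\frac{(1-\mu)^2n^2}x+y\Big)
\ge\big((1-\mu)n+\mu n\big)^2=n^2,
\]
and \eqref{easy} holds again. The rows with $y\ge2n/L$ received at most
$(2\mu-1)\Lambda n^2+O(n)$ row points. Since $(1-\alpha)(2\mu-1)=(1-\mu)(2\mu-1)$,
\eqref{cost} gives
\[
\rho(\alpha,\beta,A)\le\big((1-\mu)^2+(1-\mu)(2\mu-1)\big)\Lambda n^2+4n^2+o(n^2).
\]
The large bracket equals $\mu(1-\mu)$, and (F1) and (F2) finish the proof.
\end{proof}

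\begin{proof}[Proof of Theorem~\ref{rate}]
Proposition~\ref{rate-lb} is the lower bound. Lemma~\ref{convex} matches it when
$\alpha+\beta\ge1$. Lemma~\ref{hyperbola}, with $L\to\infty$, matches it when
$\alpha+\beta\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
By (F2), Proposition~\ref{rate-lb} and Lemma~\ref{hyperbola},
\begin{equation}\label{4psi}
\sup_{\Z\neq\emptyset}\frac{I(\alpha,\beta,\Z)}{\gamma(\Z)}\ge
\sup_L\frac{\IE(\alpha,\beta,\widetilde H_L)}{\gE(\widetilde H_L)}\ge4\psi(\alpha,\beta).
\end{equation}
In the stated range, $4\psi(\alpha,\beta)=\min\{1,2(1-\alpha)\}$, which equals the upper
bound in (F3).
\end{proof}

\section{Exact limits and random zero-sets}\label{sec-random}

We return to the notation of Section~\ref{sec-profile}.

\begin{proof}[Proof of Theorem~\ref{exact}]
The function $n\eta$ is a profile with $D_{n\eta}=nD_\eta$. By the remark after (F4), the
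sets $n^{-1}\sq(\Z_{n\eta})$ E-converge to $\ZE_\eta$. The upper bound follows from
Proposition~\ref{construct} and (F2).

Now let $\eta$ be log-concave, and define $u$ by $u(0)=0$ and $u(a(t))=f(t)$. Then
$u'(a(t))=\frac12(1+\eta'(t)/\eta(t))$ is continuous and nonincreasing, with values in
$(0,1)$. So $u$ is a gauge, and so is $x\mapsto nu(x/n)$. Apply Theorem~\ref{gauge} with
the latter to $\ZE_\eta^{(n)}$, and divide by $n^2$. The row of $\ZE_\eta$ at height $b(t)$
has length $a(t)$. By (F2) and Fatou's lemma,
\[
\gE(\ZE_\eta)\ge\int u(a)\big(1-u'(a)\big)(-b')\,dt=\frac14\int\eta(\eta-\eta')
=\frac14\int\eta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{random}]
By (F4), it suffices to compute $\gE(\ZE_V)$ and $\gE(\ZE_R)$.

Let $c=\pi/\sqrt6$ and $\eta(t)=c^{-1}\sech t$. Then $a(t)=c^{-1}\log(1+e^{2t})$ and
$b(t)=a(-t)$. As $f$ and $g$ are bounded, $a_*$ and $b_*$ are unbounded, so $\eta$ is a
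log-concave profile. Moreover $e^{-ca}+e^{-cb}=1$, that is, $\ZE_\eta=\ZE_V$. By
Theorem~\ref{exact},
\[
\gE(\ZE_V)=\frac1{4c^2}\int\sech^2t\,dt=\frac3{\pi^2}.
\]

The shape $\ZE_R$ contains the square $[0,\sqrt6/4]^2$, so $\gE(\ZE_R)\ge3/8$ by the line
growth bound. For $0<\epsilon<1$, consider the profile
\[
\eta_\epsilon(t)=\tfrac{\sqrt6}2\exp\big(\epsilon-(1-\epsilon)\sqrt{t^2+\epsilon^2}\big)
\ge\tfrac{\sqrt6}2e^{-|t|}.
\]
By \eqref{Deta}, each $(x,y)\in D_{\eta_\epsilon}$ satisfies, for all $t$,
\[
e^{-t}x+e^ty\ge\tfrac{\sqrt6}2(1+|t|)e^{-|t|}\ge\tfrac{\sqrt6}2\sech t.
\]
The second inequality is equivalent to $|t|\ge\tanh|t|$. It follows that
\[
(\sqrt x+\sqrt y)^2=\inf_t\,(e^t+e^{-t})(e^{-t}x+e^ty)\ge\sqrt6.
\]
Therefore $\ZE_R\subseteq\ZE_{\eta_\epsilon}$, and Theorem~\ref{exact} gives
$\gE(\ZE_R)\le\frac14\int\eta_\epsilon^2$. The right side tends to $3/8$ as
$\epsilon\to0$.
\end{proof}

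\section{Final remarks and open problems}\label{sec-open}

\begin{enumerate}
\item Theorem~\ref{main} solves the extremal problem over all zero-sets up to an error
$O(n/\log^3n)$. Does this error, divided by $n/\log^3n$, converge?
\item We have no formula for $\gamma(\Z)$ for a general $\Z$. Is the bound of
Theorem~\ref{gauge}, optimized over gauges, asymptotically exact for every limit shape with
convex complement? Section~\ref{sec-random} proves this only for log-concave profiles and
for the Rost shape.
\item Outside the range of Corollary~\ref{ratio}, the supremum of $I/\gamma$ remains
unknown. The lower bound \eqref{4psi} is valid on all of $[0,1)^2$.
\end{enumerate}

\begin{thebibliography}{GKMR}

\bibitem[BBLN]{BBLN} P.~Balister, B.~Bollob\'as, J.~Lee, B.~Narayanan,
\emph{Line percolation}, Random Structures Algorithms 52 (2018), 597--616.

\bibitem[BMT]{BMT} M.~R.~Bidgoli, A.~Mohammadian, B.~Tayfeh-Rezaie,
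\emph{Percolating sets in bootstrap percolation on the Hamming graphs}, arXiv:1905.01942.

\bibitem[DFKO]{DFKO} B.~Doerr, T.~Friedrich, C.~Klein, R.~Osbild,
\emph{Unbiased matrix rounding}, in Algorithm Theory -- SWAT 2006, Springer, 2006.

\bibitem[GKMR]{GKMR} J.~Gravner, M.~Krnc, M.~Milani\v c, J.-F.~Raymond,
\emph{Young domination on Hamming rectangles}, arXiv:2501.03788.

\bibitem[GPS]{GPS} J.~Gravner, J.~E.~Paguyo, E.~Slivken,
\emph{Maximal spanning time for neighborhood growth on the Hamming plane}, arXiv:1708.01855.

\bibitem[GSS]{GSS} J.~Gravner, D.~Sivakoff, E.~Slivken,
\emph{Neighborhood growth dynamics on the Hamming plane}, Electron. J. Combin. 24(4) (2017),
P4.29. Statement numbers refer to the September 2016 version, arXiv:1609.07202.

\bibitem[KT]{KT} A.~Khovanskii, V.~Timorin,
\emph{On the theory of coconvex bodies}, arXiv:1308.1781.

\bibitem[Sch]{Sch} R.~Schneider,
\emph{A Brunn--Minkowski theory for coconvex sets of finite volume}, arXiv:1706.03573.

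\bibitem[Schr]{Schr} A.~Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
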